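\documentclass[leqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,esint,geometry,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wei}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\title[Equations with a singular-degenerate heat capacity]{A direct proof of well-posedness for parabolic equations with a singular-degenerate heat capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang and Phan proved that the Cauchy--Dirichlet problem for $\beta(x)u_t-\dv(\bA\nabla u)=\dv F$ in a bounded $C^1$ domain is well posed in weighted parabolic Sobolev spaces for all $p\in(1,\infty)$, provided that $\beta$ is a Muckenhoupt weight and the mean oscillations of $\beta$ and $\bA$ are small. We give a short, self-contained proof of this theorem. The solution is compared with a solution of a frozen-coefficient equation whose right-hand side is square integrable, and the error is bounded by the energy inequality. No compactness or contradiction argument is used, the interior and the boundary are treated together, and the admissible oscillation is explicit in $p$.
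\end{abstract}
\maketitle

\section{Introduction}

\subsection{Problem settings and motivations}
Let $\Omega\subset\R^n$ be open and bounded, let $T>0$, and put $\Omega_T=\Omega\times(0,T]$. We consider the problem
\begin{equation}\label{main-eqn}
\left\{
\begin{aligned}
\beta(x)u_t-\dv(\bA(x,t)\nabla u)&=\dv F &&\text{in }\Omega_T,\\
u&=0 &&\text{on }(\overline\Omega\times\{0\})\cup(\partial\Omega\times(0,T]).
\end{aligned}\right.
\end{equation}
The matrix $\bA$ is measurable and need not be symmetric. For some $\nu\in(0,1)$ it satisfies
\begin{equation}\label{ellip}
\bA(x,t)\xi\cdot\xi\ge\nu|\xi|^2\quad(\xi\in\R^n),\qquad |\bA(x,t)|\le\nu^{-1},
\end{equation}
where $|\cdot|$ is the operator norm. The weight $\beta:\R^n\to[0,\infty)$ represents the heat capacity of the medium, and it may vanish or blow up anywhere in $\overline\Omega$.

The $L^p$ theory of \eqref{main-eqn} is due to Fang and Phan \cite{FP1}. Their proof develops a weighted Aubin--Lions theorem, uses it in several contradiction arguments, and then runs separate interior and boundary level set arguments in a quasi-metric space. Our purpose is to obtain their main theorem from elementary energy estimates.

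\subsection{Main results}
We write $(f)_E=\fint_Ef$ and $p'=p/(p-1)$. For a ball $B$, let $\Psi_\beta(B)=(\beta^{n_0/2})_B^{2/n_0}$, where $n_0=\max\{n,2\}$. The weight is assumed to satisfy
\begin{equation}\label{beta-cond}
[\beta^{-1}]_{A_{1+2/n_0}}=\sup_{B\subset\R^n}(\beta^{-1})_B\,\Psi_\beta(B)\le M_0 .
\end{equation}
For $z_0=(x_0,t_0)$ and $B=B_r(x_0)$, put $Q_{r,\beta}(z_0)=B\times(t_0-r^2\Psi_\beta(B),t_0]$. The oscillations of the coefficients are measured by
\begin{align*}
\Theta_{\bA}(\Omega_T,R_0)^2&=\sup_{z_0\in\Omega_T,\ r<R_0}\ \fint_{Q_{r,\beta}(z_0)\cap\Omega_T}|\bA(x,t)-(\bA)_{B\cap\Omega}(t)|^2\,dx\,dt,\\
\Theta_{\beta}(\Omega,R_0)^2&=\sup_{x_0\in\Omega,\ r<R_0}\ \fint_{B}\frac{|\beta(x)-(\beta)_B|^2}{\beta(x)\,(\beta)_B}\,dx .
\end{align*}

Let $\mathcal D_T$ be the set of smooth functions on $\Omega\times[0,T]$ with compact support in that set, and let $\mathcal D_*$ consist of those that vanish near $t=0$. Among the functions for which
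\[
\|u\|_{\W^{1,p}(\Omega_T,\beta)}=\|u\|_{L^p((0,T),W^{1,p}(\Omega))}+\|\beta u_t\|_{L^p((0,T),W^{-1,p}(\Omega))}
\]
is finite, $\W^{1,p}_*(\Omega_T,\beta)$ denotes the closure of $\mathcal D_*$ in this norm. We call $u\in\W^{1,p}_*(\Omega_T,\beta)$ a weak solution of \eqref{main-eqn} if
\[
\int_{\Omega_T}\big(-\beta u\varphi_t+(\bA\nabla u+F)\cdot\nabla\varphi\big)\,dx\,dt=0
\]
for all $\varphi\in\mathcal D_T$ that vanish near $t=T$.

\begin{theorem}\label{main}
Given $\nu\in(0,1)$ and $M_0\ge1$, there is $c=c(n,\nu,M_0)\in(0,1)$ with the following property. Let $p\in(1,\infty)$ and $\delta=c^{\max\{p,p'\}}$. Suppose that $\partial\Omega\in C^1$, that \eqref{ellip} and \eqref{beta-cond} hold, and that
\begin{equation}\label{small}
\Theta_{\bA}(\Omega_T,R_0)+\Theta_\beta(\Omega,R_0)<\delta\quad\text{for some }R_0\in(0,1).
\end{equation}
Then for each $F\in L^p(\Omega_T)^n$, problem \eqref{main-eqn} has exactly one weak solution $u\in\W^{1,p}_*(\Omega_T,\beta)$, and
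\begin{equation}\label{main-est}
\|u\|_{\W^{1,p}(\Omega_T,\beta)}\le N^*\|F\|_{L^p(\Omega_T)},\qquad N^*=N^*(n,\nu,p,M_0,R_0,\Omega).
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{FP1}, with the dependence of $\delta$ on $p$ made explicit. There the constant may depend on $T$, but not on the size of $\beta$. A dilation of time shows that this is equivalent to independence of $T$.

\subsection{Main difficulties and approaches}
Rescale so that $\beta$ has mean $1$ on the ball under consideration. If $v$ solves the equation with frozen coefficients, the equation for $u-v$ contains the term $(1-\beta)v_t$. When $v$ is only an energy solution, $v_t$ is a distribution and this term cannot be estimated. This is the reason for the compactness method in \cite{FP1}.

We choose $v$ differently. For a cutoff $\eta$, the right-hand side of the equation for $\eta u$ splits into a function $f\in L^2$, which vanishes on an inner cylinder, and the divergence of a small field. We let $v$ solve the frozen equation \emph{with right-hand side $f$} in a slab. Then $v_t\in L^2$ on the whole slab, and $\nabla v$ is bounded on a smaller cylinder. Moreover, \eqref{small} implies that $\log\beta$ has small mean oscillation. By the John--Nirenberg inequality, $\beta-1$ is then small in $L^{2n+2}$, hence small as a multiplier from $L^2$ to $H^{-1}$. The energy inequality for $\eta u-v$ now gives the approximation directly (Lemma \ref{unit}).

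The geometry also simplifies. By \eqref{small}, the averages of $\beta$ over comparable nearby balls are almost equal. The intrinsic cylinders therefore obey the ordinary Vitali lemma, and one covering argument gives the global estimate.

Besides standard facts on Sobolev spaces and the smoothness of solutions with smooth data, we quote three classical results, each stated where it is used: the John--Nirenberg inequality, Lions' form of the Lax--Milgram lemma, and the local boundedness of solutions to uniformly parabolic equations. We use no $L^p$ theory for parabolic equations and no result of \cite{FP1}.

\subsection{Relevant literature}
For $\beta\equiv1$, results of the type of Theorem \ref{main} are well known; see \cite{Byun,Krylov,DK1}. Weights that are powers of the distance to a flat boundary are treated in \cite{DPT}, and elliptic equations with Muckenhoupt weights of small oscillation in \cite{CMP,BDGP}. The closest works are \cite{FP1} and its recent sequel \cite{FP2} on the conormal problem, which also relies on the weighted Aubin--Lions theorem. The non-divergence equation is studied in \cite{FP3}.

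Several ideas below are borrowed. The use of cylinders whose height is adapted to $\beta$, and the choice of frozen equation, follow \cite{FP1}. Passing from a local approximation to $L^p$ bounds is the method of Caffarelli and Peral \cite{CP}, which we use in the exit-time form of Acerbi and Mingione \cite{AM}. Working with the logarithm of the weight is the point of view of Balci, Diening, Giova and Passarelli di Napoli \cite{BDGP}. The estimates for the frozen equation are known \cite{KK,KN}. Our proof of them treats the normal derivative as a solution of a conormal problem, a device we know from the work of Dong and Kim; see, e.g., \cite{DK2}. The weighted spatial mean in Lemma \ref{unit} is a standard tool for parabolic Poincar\'e inequalities; see \cite{GS}. What is new here, as far as we know, is the direct comparison in Lemma \ref{unit} and the short proof it permits.

\subsection{Organization of the paper}
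Section \ref{sec-weights} contains the facts about $\beta$ and the cylinders, and Section \ref{sec-energy} the $L^2$ theory. The frozen equation is treated in Section \ref{sec-frozen}, and the approximation estimate is proved in Section \ref{sec-approx}. Section \ref{sec-global} contains the covering argument and the proof of Theorem \ref{main}.

\section{Estimates for the weight and intrinsic cylinders}\label{sec-weights}

We assume the hypotheses of Theorem \ref{main} and decrease $c$, and with it $\delta$, finitely many times. Constants $N$ depend only on $n,\nu,M_0$. Constants $N^*$ may also depend on $p,R_0,\Omega$. Let $k$ be the least power of $2$ with $k\ge200n$, and set
\[
q=2n+2,\qquad \kappa=2+\frac2n,\qquad\text{so that}\qquad \frac1q+\frac1\kappa=\frac12 .
\]

Put $\Omega_\infty=\Omega\times\R$, and let $\bA$ be the identity matrix $I$ for $t\notin(0,T]$. Fix a ball $B^0$ of radius $\operatorname{diam}\Omega+1$ centered in $\Omega$. For $b>0$, replacing $\beta,t,T$ by $\beta/b,t/b,T/b$ preserves the hypotheses and \eqref{main-est}. We may therefore assume that $(\beta)_{B^0}=1$.

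Since $\partial\Omega\in C^1$, there is $r_0=r_0(\Omega,R_0,\delta)\in(0,R_0/4)$ such that, in suitable orthonormal coordinates centered at any given boundary point,
\begin{equation}\label{flat}
\Omega\cap B_{r_0}=\{x\in B_{r_0}:x_n>\phi(x')\},\qquad\phi(0)=0,\qquad\|\nabla\phi\|_{L^\infty(\R^{n-1})}\le\delta .
\end{equation}

\subsection{Estimates for the weight}
Let $B=B_r(x)$ with $x\in\Omega$ and $r<R_0$, and let $\sigma=\beta/(\beta)_B$. Condition \eqref{small} says that $\fint_B|\sigma-1|^2/\sigma\le\delta^2$. The Cauchy--Schwarz inequality and the inequality $|\log\sigma|\le|\sigma-1|/\sqrt\sigma$ give
\begin{equation}\label{osc}
\fint_B\Big|\frac{\beta}{(\beta)_B}-1\Big|\le\delta,\qquad\fint_B\Big|\log\frac{\beta}{(\beta)_B}\Big|\le\delta .
\end{equation}
Taking $\delta\le k^{-n}/2$, we get from the first bound
\begin{equation}\label{means}
\tfrac12(\beta)_B\le(\beta)_{B'}\le\tfrac32(\beta)_B\quad\text{for every ball $B'\subset B$ of radius at least $r/k$.}
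\end{equation}

We use two model configurations of cubes $K_j$, $j=1,2,3$, in a slab $S$:
\begin{align*}
&\text{interior case:}&& K_j=(-j,j)^n,&& S=\R^{n-1}\times(-3,3);\\
&\text{boundary case:}&& K_j=(-j,j)^{n-1}\times(0,2j),&& S=\R^{n-1}\times(0,6).
\end{align*}
In both cases $Q_j=K_j\times(-j,j)$.

\begin{lemma}\label{chart}
Let $x\in\Omega$, $r\le r_0/k$ and $B=B_{kr}(x)$. In suitable orthonormal coordinates and for one of the two configurations, there are $\rho\in[2r,14\sqrt n\,r]$ and a bi-Lipschitz map $X:\R^n\to\R^n$ with these properties.
\begin{itemize}
\item[\textup{(i)}] $\Omega\cap B_r(x)\subset X(K_1)$ and $X(K_3)\subset\Omega\cap B$. In the boundary case, $X$ maps the face $\{y_n=0\}$ of $K_3$ into $\partial\Omega$.
\item[\textup{(ii)}] The matrix $J=\rho(\nabla X)^{-1}$ satisfies $\det J=1$ and $|J-I|\le\delta$.
\item[\textup{(iii)}] For $\tilde\beta=\beta\circ X/(\beta)_B$ we have $\|\tilde\beta-1\|_{L^q(K_3)}+\|\tilde\beta^{-1}-1\|_{L^q(K_3)}\le N\delta$.
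\end{itemize}
\end{lemma}

\begin{proof}
If $\operatorname{dist}(x,\partial\Omega)\ge6\sqrt n\,r$, take the interior case with $\rho=2r$ and $X(y)=x+\rho y$. Otherwise, center the coordinates \eqref{flat} at a boundary point within distance $6\sqrt n\,r$ of $x$, and take the boundary case with
\[
\rho=14\sqrt n\,r,\qquad X(y)=\rho y+\phi(\rho y')e_n .
\]
Then $B_r(x)\subset B_{\rho/2}$ and $X(K_3)\subset B_{12\sqrt n\rho}\subset B\cap B_{r_0}$. In both cases (i) and (ii) follow.

Let $f=\log\tilde\beta$, and let $P\subset K_3$ be a cube of side $\ell$. The set $X(P)$ has measure $(\rho\ell)^n$, and it lies in a ball of radius $\sqrt n\rho\ell<R_0$ centered in $\Omega$. Applying \eqref{osc} to this ball and to $B$, we obtain
\[
\fint_P|f-(f)_P|\le N\delta,\qquad\fint_{K_3}|f|\le N\delta .
\]
The John--Nirenberg inequality \cite{JN} states that if the mean oscillation of $f$ is at most $\theta$ on every subcube of a cube $K$, then $\fint_K\exp(|f-(f)_K|/(N\theta))\le N$ with $N=N(n)$. Hence $\fint_{K_3}\exp(|f|/(N\delta))\le N$. Since $|e^{\pm f}-1|\le|f|e^{|f|}$, (iii) follows for small $\delta$.
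\end{proof}

\begin{corollary}\label{mult}
For $s\in(1,\infty)$, $\varphi\in W^{1,s}_0(\Omega)$ and $\psi\in W^{1,s'}_0(\Omega)$,
\[
\int_\Omega\beta|\varphi\psi|\le N^*\|\nabla\varphi\|_{L^s(\Omega)}\|\nabla\psi\|_{L^{s'}(\Omega)} .
\]
In particular, multiplication by $\beta$ is bounded from $W^{1,s}_0(\Omega)$ to $W^{-1,s}(\Omega)$.
\end{corollary}

\begin{proof}
Cover $\Omega$ by finitely many balls $B_{r_0/k}(x)$ with $x\in\Omega$. Since $(\beta)_{B_{r_0}(x)}\le|B^0|/|B_{r_0}|$, Lemma \ref{chart} gives $\|\beta\|_{L^q(\Omega)}\le N^*$. Now use $\varphi\psi\in W^{1,1}_0(\Omega)\subset L^{q'}(\Omega)$ and the Poincar\'e inequality.
\end{proof}

\subsection{Intrinsic cylinders}
Let $\cR=\{2^{-j}r_0:j=0,1,\dots\}$. For $z=(x,t)\in\Omega_\infty$, define
\[
h(x,r)=r^2(\beta)_{B_r(x)},\qquad C_r(z)=B_r(x)\times\big(t-h(x,r),\,t+h(x,r)\big).
\]

\begin{lemma}\label{cyl}
The following hold for cylinders centered in $\Omega_\infty$ with radii in $\cR$.
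\begin{itemize}
\item[\textup{(i)}] $|C_{4r}(z)|\le N|C_r(z)|$. Every family of cylinders $C_r(z)$ has a countable disjoint subfamily whose enlargements $C_{4r}(z)$ cover the union of the family.
\item[\textup{(ii)}] If $G\in L^1(\R^{n+1})$, then $\fint_{C_r(z)}G\to G(z)$ as $r\to0$, for a.e.\ $z\in\Omega_\infty$.
\item[\textup{(iii)}] If $4kr>r_0$, then $1/N^*\le h(x,r)\le h(x,4r)\le N^*$.
\end{itemize}
Moreover, for all $z=(x,t)\in\Omega_\infty$ and all $r<R_0$,
\begin{equation}\label{A-osc}
\int_{C_r(z)\cap\Omega_\infty}|\bA(y,\tau)-(\bA)_{B_r(x)\cap\Omega}(\tau)|^2\,dy\,d\tau\le M_0\delta^2|C_r(z)| .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{means}, $h(x,r/2)\le\frac38h(x,r)$ and $h(x,4r)\le32h(x,r)$. Suppose that $C_s(\tilde z)$ meets $C_r(z)$, where $\tilde z=(\tilde x,\tilde t)$ and $s\le r$. Then $B_r(\tilde x)\subset B_{4r}(x)$, and \eqref{means} gives
\[
h(x,r)+2h(\tilde x,s)\le h(x,r)+2h(\tilde x,r)\le\tfrac92r^2(\beta)_{B_{4r}(x)}<h(x,4r).
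\]
Thus $C_s(\tilde z)\subset C_{4r}(z)$. Choosing maximal disjoint subfamilies one radius at a time, starting from the largest, proves (i). By (i), the centered maximal operator is of weak type $(1,1)$. Since the cylinders shrink to their centers, (ii) follows by approximation with continuous functions.

By H\"older's inequality and \eqref{beta-cond}, every ball $B$ satisfies
\[
(\beta)_B\le\Psi_\beta(B)\le M_0/(\beta^{-1})_B\le M_0(\beta)_B .
\]
In particular $(\beta^{-1})_{B^0}\le M_0$, so $|B|/(M_0|B^0|)\le(\beta)_B\le|B^0|/|B|$ whenever $B\subset B^0$. This gives (iii).

Finally, the integrand in \eqref{A-osc} vanishes outside $\Omega_T$. The set $C_r(z)\cap\Omega_T$ is covered by at most two cylinders $Q_{r,\beta}(x,t_i)$ with $t_i\in(0,T]$, and each has measure at most $\frac12M_0|C_r(z)|$. So \eqref{A-osc} follows from \eqref{small}.
\end{proof}

From now on, the oscillation of $\bA$ enters only through \eqref{A-osc}. This condition is preserved by transposing $\bA$ and by reversing time.

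\section{Energy estimates and weak solutions}\label{sec-energy}

In this section $D$ is either $\Omega$ or a slab $S$, and $\bA$ is any matrix satisfying \eqref{ellip} on $D\times\R$. The weight $\beta$ is any a.e.\ positive function such that, for some $\mu>0$,
\begin{equation}\label{poinc}
\int_D\beta\varphi^2\le\mu\int_D|\nabla\varphi|^2\qquad\text{for all }\varphi\in H^1_0(D).
\end{equation}
Let $\V(D)=L^2(\R,H^1_0(D))$, with norm $\|\nabla w\|_{L^2(D\times\R)}$, and let $\V'(D)$ be its dual. We write
\[
\cL w=\beta w_t-\dv(\bA\nabla w).
\]

\begin{lemma}\label{energy}
\textup{(i)} If $w\in\V(D)$ and $\beta w_t\in\V'(D)$, then $e(t)=\int_D\beta w(\cdot,t)^2$ belongs to $W^{1,1}(\R)$, and $e'=2\wei{\beta w_t,w}$.

\textup{(ii)} For each $g\in\V'(D)$ there is a unique $w\in\V(D)$ with $\cL w=g$ in distributions, and
\begin{equation}\label{energy-est}
\sup_t\int_D\beta w^2\,dx+\int_{D\times\R}|\nabla w|^2\le N(\nu)\|g\|_{\V'(D)}^2 .
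\end{equation}
If $g=0$ for $t<t_0$, then $w=0$ for $t<t_0$.

\textup{(iii)} If $g=\dv F$ with $F\in L^2(D\times\R)^n$, and $\gamma=\nu/\mu$, then for every $\tau\in\R$,
\begin{equation}\label{decay}
\int_{D\times\R}e^{-\gamma|t-\tau|}|\nabla w|^2\,dx\,dt\le4\nu^{-2}\int_{D\times\R}e^{-\gamma|t-\tau|}|F|^2\,dx\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Mollification in $t$ commutes with multiplication by $\beta$. The identity in (i) holds for the mollified functions, and by \eqref{poinc} both $e$ and $e'$ converge in $L^1(\R)$. This proves (i).

Lions' lemma (\cite{Lions}; see \cite[Chapter III]{Show}) reads as follows. Let $\mathcal D$ be a subspace of a Hilbert space $\V$. Let $\mathfrak a$ be a bilinear form on $\V\times\mathcal D$ such that each $\mathfrak a(\cdot,\varphi)$ is continuous and $\mathfrak a(\varphi,\varphi)\ge\nu\|\varphi\|_\V^2$ on $\mathcal D$. Then for each $g\in\V'$ there is $w\in\V$ with $\mathfrak a(w,\cdot)=g$ on $\mathcal D$. We obtain existence by taking $\mathcal D=C_0^\infty(D\times\R)$ and $\mathfrak a(w,\varphi)=\int(-\beta w\varphi_t+\bA\nabla w\cdot\nabla\varphi)$.

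By (i), every solution satisfies
\[
\tfrac12e'(t)+\int_D\bA\nabla w\cdot\nabla w\,dx=\wei{g,w}.
\]
Integrating from $-\infty$ to $t$ gives the rest of (ii). For (iii), multiply this identity by $\omega(t)=e^{-\gamma|t-\tau|}$ and integrate over $\R$. By \eqref{poinc}, $\frac12|\int\omega'e\,dt|\le\frac\nu2\int\omega|\nabla w|^2$. Hence $\frac\nu2\int\omega|\nabla w|^2\le\int\omega|F||\nabla w|$, and \eqref{decay} follows.
\end{proof}

We also need the Gagliardo--Nirenberg inequality $\|w\|_{L^\kappa}^\kappa\le N\|w\|_{L^1}^{2/n}\|w\|_{H^1}^2$ on $K_3$. It contains the embedding $H^1(K_3)\subset L^\kappa(K_3)$, and integration in time gives
\begin{equation}\label{GN}
\|w\|_{L^\kappa(Q_3)}\le N\Big(\sup_{|t|<3}\|w(\cdot,t)\|_{L^1(K_3)}+\|w\|_{L^2((-3,3),H^1(K_3))}\Big).
\end{equation}

\section{Lipschitz estimates for the frozen equation}\label{sec-frozen}

\begin{lemma}\label{frozen}
In either model configuration, let $\bar\bA=\bar\bA(t)$ satisfy \eqref{ellip} on $\R$, and let $f\in L^2(S\times\R)$ vanish in $Q_2$. Then the solution $v\in\V(S)$ of $v_t-\dv(\bar\bA\nabla v)=f$ satisfies
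\[
\|v_t\|_{L^2(S\times\R)}+\|\nabla v\|_{L^\kappa(Q_3)}+\|\nabla v\|_{L^\infty(Q_1)}\le N\|f\|_{L^2(S\times\R)} .
\]
\end{lemma}

\begin{proof}
Mollify $\bar\bA$, and approximate $f$ in $L^2$ by functions in $C_0^\infty(S\times\R)$ that vanish in $Q_2$. By Lemma \ref{energy}, the corresponding solutions converge weakly to $v$ in $\V(S)$. So it suffices to treat such data. Then $v$ is smooth up to $\partial S$, vanishes for large negative $t$, and has all derivatives square integrable on bounded time intervals.

Let $a(t)$ be the lower triangular matrix with the same quadratic form as $\bar\bA(t)$, so that $v_t-\sum_{j\le i}a_{ij}D_{ij}v=f$. Fix $l$, put $w=D_lv$, and multiply the equation by $-D_l\varphi$. We claim that
\begin{equation}\label{w-eqn}
\int_S\big(w_t\varphi+a\nabla w\cdot\nabla\varphi\big)\,dx=-\int_SfD_l\varphi\,dx
\end{equation}
for all $\varphi\in H^1_0(S)$ if $l<n$, and for all $\varphi\in H^1(S)$ if $l=n$. This requires the identities $-\int v_tD_l\varphi=\int w_t\varphi$ and $\int D_{ij}v\,D_l\varphi=\int D_jw\,D_i\varphi$ for $j\le i$. They are clear for $\varphi\in H_0^1(S)$. Let $l=n$ and $\varphi\in H^1(S)$. The first identity holds because $v_t=0$ on $\partial S$. The second is trivial for $i=n$, and it holds for $j\le i<n$ because then $D_{ij}v=0$ on $\partial S$.

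In all cases $\varphi=w$ is admissible in \eqref{w-eqn}. Therefore
\[
\sup_t\|\nabla v(\cdot,t)\|_{L^2(S)}+\|D^2v\|_{L^2(S\times\R)}\le N\|f\|_{L^2(S\times\R)} .
\]
The equation now bounds $v_t$ in $L^2$, and \eqref{GN} bounds $\nabla v$ in $L^\kappa(Q_3)$.

By \eqref{w-eqn}, $w_t=\dv(a\nabla w)$ in $Q_2$. In the boundary case, extend $w$ across $\{x_n=0\}$, oddly if $l<n$ and evenly if $l=n$. Extend $a$ by $PaP$, where $P=\operatorname{diag}(1,\dots,1,-1)$. By \eqref{w-eqn}, the extension is a weak solution in the doubled cylinder. A weak solution of a uniformly parabolic equation $w_t=\dv(a\nabla w)$ with bounded measurable $a$ is bounded on each compactly contained subcylinder by a constant times its $L^2$ norm. The constant depends only on $n$, the two cylinders, and the bounds for $a$; see \cite{AS} or \cite[Chapter III]{LSU}. Hence $\|w\|_{L^\infty(Q_1)}\le N\|w\|_{L^2(Q_2)}\le N\|f\|_{L^2(S\times\R)}$.
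\end{proof}

\section{Interior and boundary approximation estimates}\label{sec-approx}

By Corollary \ref{mult}, Lemma \ref{energy} applies in $\Omega$ with $\mu=N^*$. Functions on $\Omega_\infty$ are extended by zero to $\R^{n+1}$. We put $\epsilon=\delta^{2/(n+1)}$. The goal of this section is the following result.

\begin{proposition}\label{approx}
Let $F\in L^2(\Omega_\infty)^n$, and let $u\in\V(\Omega)$ solve $\cL u=\dv F$. There is $N_0=N_0(n,\nu,M_0)\ge1$ such that, for each $z\in\Omega_\infty$ and $r\le r_0/k$, some vector field $V$ satisfies
\begin{align*}
\|V\|_{L^\infty(C_r(z))}^2&\le N_0\fint_{C_{kr}(z)}\big(|\nabla u|^2+|F|^2\big),\\
\fint_{C_r(z)}|\nabla u-V|^2&\le N_0\fint_{C_{kr}(z)}\big(\epsilon|\nabla u|^2+|F|^2\big).
\end{align*}
\end{proposition}

It follows by a change of variables from the next lemma, which is the heart of the proof. In the lemma, $\beta$ and $\bA$ are subject only to the stated assumptions.

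\begin{lemma}\label{unit}
In either model configuration, let $\beta>0$, let $\bA(x,t)$ and $\bar\bA(t)$ satisfy \eqref{ellip} on $Q_3$ and $\R$ respectively, and suppose that
\[
\|\beta-1\|_{L^q(K_3)}+\|\beta^{-1}-1\|_{L^q(K_3)}+\|\bA-\bar\bA\|_{L^q(Q_3)}\le\theta\le1 .
\]
Let $u\in L^2((-3,3),H^1(K_3))$ solve $\cL u=\dv F$ in $Q_3$, with $u=0$ on $\{x_n=0\}$ in the boundary case. Put $E=\|\nabla u\|_{L^2(Q_3)}+\|F\|_{L^2(Q_3)}$. Then there is a function $v$ such that
\[
\|\nabla v\|_{L^\infty(Q_1)}\le NE,\qquad\|\nabla u-\nabla v\|_{L^2(Q_1)}\le N\big(\theta E+\|F\|_{L^2(Q_3)}\big).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} After subtracting a constant from $u$ in the interior case, we have
\begin{equation}\label{u-L2}
\|u\|_{L^2(Q_3)}+\|\beta u\|_{L^2(Q_3)}\le NE .
\end{equation}
It suffices to bound the first term, because $\|\beta u\|_{L^2(K_3)}\le\|\beta\|_{L^q(K_3)}\|u\|_{L^\kappa(K_3)}\le N\|u\|_{H^1(K_3)}$ at each time. In the boundary case this is the Poincar\'e inequality.

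In the interior case, fix $0\le\psi\in C_0^\infty(K_3)$ with $\psi=1$ on $K_1$, and let $m(t)=\int\beta\psi u\,dx/\int\beta\psi\,dx$. The denominator is at least $|K_1|^2/\int_{K_1}\beta^{-1}\ge1/N$. The equation gives
\[
m'(t)\int\beta\psi\,dx=-\int(\bA\nabla u+F)\cdot\nabla\psi\,dx,
\]
so $|m(t)-m(0)|\le NE$. By the Cauchy--Schwarz and Poincar\'e inequalities, $|m(t)-(u(\cdot,t))_{K_3}|\le N\|\nabla u(\cdot,t)\|_{L^2(K_3)}$. Hence $\|u-m(0)\|_{L^2(Q_3)}\le NE$.

\smallskip\noindent
\textbf{Step 2.} Extend $\beta$ by $1$ to $S$, and extend $\bA$ by $\bar\bA$ to $S\times\R$. Then \eqref{poinc} holds in $S$ with $\mu=N$. Fix $\zeta\in C_0^\infty(\R^{n+1})$ that equals $1$ on $Q_2$ and vanishes in a neighborhood of the closure of $(S\times\R)\setminus Q_3$. For $\eta=\zeta$ or $\eta=\zeta^2$ we have $\eta u\in\V(S)$ and
\begin{equation}\label{cutoff}
\cL(\eta u)=\beta\eta_tu-(\bA\nabla u+F)\cdot\nabla\eta+\dv(\eta F-u\bA\nabla\eta).
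\end{equation}
By \eqref{u-L2}, the right-hand side has norm at most $NE$ in $\V'(S)$. Taking $\eta=\zeta$, we get $\sup_t\int\beta\zeta^2u^2\,dx\le NE^2$ from \eqref{energy-est}. Since $\int_{K_3}\beta^{-1}\le N$, this gives $\sup_t\|\zeta u\|_{L^1(K_3)}\le NE$. Then \eqref{GN} yields
\begin{equation}\label{u-kappa}
\|\zeta u\|_{L^\kappa(Q_3)}\le NE .
\end{equation}

\smallskip\noindent
\textbf{Step 3.} Now take $\eta=\zeta^2$ and define
\[
f=\beta\eta_tu-(\bA\nabla u+F)\cdot\nabla\eta-\dv(u\bar\bA\nabla\eta).
\]
Since $\bar\bA$ does not depend on $x$, \eqref{u-L2} shows that $\|f\|_{L^2(S\times\R)}\le NE$. Also $f=0$ in $Q_2$. Let $v$ be the solution from Lemma \ref{frozen}, so that $\|\nabla v\|_{L^\infty(Q_1)}\le NE$. Subtracting the equation for $v$ from \eqref{cutoff}, we find
\begin{equation}\label{key}
\cL(\eta u-v)=(1-\beta)v_t+\dv\big(\eta F+(\bA-\bar\bA)(\nabla v-u\nabla\eta)\big).
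\end{equation}
Recall that $1/q+1/\kappa=1/2$ and $u\nabla\eta=2\zeta u\nabla\zeta$. By Lemma \ref{frozen} and \eqref{u-kappa},
\[
\|(\bA-\bar\bA)(\nabla v-u\nabla\eta)\|_{L^2(S\times\R)}\le\theta\,\|\nabla v-u\nabla\eta\|_{L^\kappa(Q_3)}\le N\theta E .
\]
Similarly, for $\varphi\in\V(S)$,
\[
\int_{S\times\R}|(1-\beta)v_t\varphi|\le\theta\int_\R\|v_t\|_{L^2(K_3)}\|\varphi\|_{L^\kappa(K_3)}\,dt\le N\theta E\,\|\varphi\|_{\V(S)} .
\]
Thus the right-hand side of \eqref{key} has norm at most $N(\theta E+\|F\|_{L^2(Q_3)})$ in $\V'(S)$. Since $\eta=1$ on $Q_1$, the lemma follows from \eqref{energy-est}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Let $z=(x,t)$, take $B,\rho,X,J,\tilde\beta$ from Lemma \ref{chart}, and put
\[
Z(y,\tau)=\big(X(y),\,t+\rho^2(\beta)_B\,\tau\big).
\]
By \eqref{means} and the choice of $k$, we have $h(x,r)\le\rho^2(\beta)_B$ and $3\rho^2(\beta)_B\le h(x,kr)$. Hence
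\[
C_r(z)\cap\Omega_\infty\subset Z(Q_1),\qquad Z(Q_3)\subset C_{kr}(z)\cap\Omega_\infty .
\]
The Jacobian of $Z$ is the constant $\rho^{n+2}(\beta)_B$, which is comparable to both $|C_r(z)|$ and $|C_{kr}(z)|$. Define
\[
\tilde u=\rho^{-1}u\circ Z,\qquad\tilde\bA=J(\bA\circ Z)J^{\top},\qquad\tilde F=J(F\circ Z).
\]
Then $(\nabla u)\circ Z=J^\top\nabla\tilde u$, and $\tilde\beta\tilde u_\tau-\dv(\tilde\bA\nabla\tilde u)=\dv\tilde F$ in $Q_3$. In the boundary case $\tilde u=0$ on $\{y_n=0\}$. The matrix $\tilde\bA$ satisfies \eqref{ellip} with $\nu/4$ in place of $\nu$.

Let $\bar\bA(\tau)=(\bA)_{B\cap\Omega}(t+\rho^2(\beta)_B\tau)$. By \eqref{A-osc} and $|J-I|\le\delta$, we have $\|\tilde\bA-\bar\bA\|_{L^2(Q_3)}\le N\delta$. Both matrices are bounded, so $\|\tilde\bA-\bar\bA\|_{L^q(Q_3)}\le N\delta^{2/q}=N\epsilon^{1/2}$. Together with Lemma \ref{chart}(iii), this shows that for small $\delta$, Lemma \ref{unit} applies with $\theta=N\epsilon^{1/2}\le1$. Let $v$ be the resulting function. The field $V=(J^\top\nabla v)\circ Z^{-1}$ on $C_r(z)\cap\Omega_\infty$, extended by zero, has the required properties.
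\end{proof}

\section{Global estimates and proof of Theorem \ref{main}}\label{sec-global}

Let $\bar p=\max\{p,p'\}$, so that $\delta=c^{\bar p}$.

\begin{theorem}\label{global}
If $F\in L^2(\Omega_\infty)^n\cap L^{\bar p}(\Omega_\infty)^n$ and $u\in\V(\Omega)$ solves $\cL u=\dv F$, then
\[
\|\nabla u\|_{L^{\bar p}(\Omega_\infty)}\le N^*\|F\|_{L^{\bar p}(\Omega_\infty)} .
\]
\end{theorem}

\begin{proof}
By \eqref{energy-est} we may assume that $s=\bar p/2>1$. Put $U=|\nabla u|^2$ and, with $\gamma$ from \eqref{decay},
\[
H(x,t)=\chi_{B^0}(x)\int_{\Omega_\infty}e^{-\gamma|t-\tau|}|F(y,\tau)|^2\,dy\,d\tau .
\]
By the inequalities of Young and H\"older, $H\in L^1(\R^{n+1})$ and $\|H\|_{L^s}\le N^*\|F\|_{L^{\bar p}}^2$.

The function $H$ controls the largest cylinders. Indeed, let $z\in\Omega_\infty$ and $r\in\cR$ with $4kr>r_0$. By Lemma \ref{cyl}(iii) and \eqref{decay}, $\int_{C_{4r}(z)}U\le N^*H$ at every point of $C_r(z)$, and $|C_r(z)|\ge1/N^*$. So there is a constant $N_1^*$ with
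\begin{equation}\label{large}
\int_{C_{4r}(z)}U\le N_1^*\int_{C_r(z)}H\qquad\text{if }4kr>r_0 .
\end{equation}
Define
\[
G_0=\epsilon^{-1}\big(|F|^2+N_1^*H\big),\qquad G=U+G_0,\qquad\Lambda=4N_0 .
\]

Fix $\lambda>0$. By Lemma \ref{cyl}(ii), for a.e.\ $z\in\{U>\Lambda\lambda\}$ there is a largest $r\in\cR$ with $\fint_{C_r(z)}G>\lambda$. We claim that, for this radius,
\begin{equation}\label{claim}
\int_{C_{4r}(z)\cap\{U>\Lambda\lambda\}}U\le N\epsilon\int_{C_r(z)}G .
\end{equation}
If $4kr>r_0$, this follows from \eqref{large}. Otherwise $4kr\in\cR$, so $\fint_{C_{4kr}(z)}G\le\lambda$ by maximality. Proposition \ref{approx}, with radius $4r$, gives a field $V$ on $C_{4r}(z)$ with
\[
|V|^2\le N_0\lambda,\qquad\fint_{C_{4r}(z)}|\nabla u-V|^2\le N_0\epsilon\lambda .
\]
Where $U>\Lambda\lambda$ we have $|\nabla u|\ge2|V|$, and hence $U\le4|\nabla u-V|^2$. So the left-hand side of \eqref{claim} is at most $N\epsilon\lambda|C_r(z)|\le N\epsilon\int_{C_r(z)}G$, as claimed.

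Since $\fint_{C_r(z)}G>\lambda$, we also have $\int_{C_r(z)}G\le2\int_{C_r(z)\cap\{G>\lambda/2\}}G$. Summing \eqref{claim} over the disjoint subfamily from Lemma \ref{cyl}(i), we obtain
\[
\int_{\{U>\Lambda\lambda\}}U\le N_2\,\epsilon\int_{\{G>\lambda/2\}}G,\qquad N_2=N_2(n,\nu,M_0)\ge1 .
\]
Multiply by $(s-1)\lambda^{s-2}$ and integrate over $0<\lambda<\lambda_0$. With $\Gamma(a)=a\min\{a,\lambda_0\}^{s-1}$, Fubini's theorem gives
\[
\int\Gamma(U)\le N_2\epsilon(2\Lambda)^{s-1}\int\Gamma(G)\le N_2\epsilon(4\Lambda)^s\Big(\int\Gamma(U)+\int G_0^s\Big).
\]
Here $\int\Gamma(U)\le\lambda_0^{s-1}\int U<\infty$ and $\epsilon=c^{4s/(n+1)}$. We finally fix $c$ so that $8N_2\Lambda c^{4/(n+1)}\le1$. Then $N_2\epsilon(4\Lambda)^s\le\frac12$, and so $\int\Gamma(U)\le\int G_0^s\le N^*\|F\|_{L^{\bar p}}^{\bar p}$. Let $\lambda_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: Duality.} Let $\cL^*v=-\beta v_t-\dv(\bA^\top\nabla v)$. Since \eqref{A-osc} is preserved by transposition and time reversal, Lemma \ref{energy} and Theorem \ref{global} also hold for $\cL^*$, with the direction of time reversed. Let $F,\Phi\in C_0^\infty(\Omega_\infty)^n$, and let $u,v\in\V(\Omega)$ solve $\cL u=\dv F$ and $\cL^*v=\dv\Phi$. Polarizing Lemma \ref{energy}(i) gives $\int_\R(\wei{\beta u_t,v}+\wei{\beta v_t,u})\,dt=0$. Hence
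\[
\int_{\Omega_\infty}\Phi\cdot\nabla u=\int_{\Omega_\infty}F\cdot\nabla v .
\]
Thus the estimate with exponent $\bar p$ for either operator implies the estimate with exponent $\bar p'$ for the other. In particular,
\begin{equation}\label{both}
\|\nabla u\|_{L^p(\Omega_\infty)}\le N^*\|F\|_{L^p(\Omega_\infty)},\qquad\|\nabla v\|_{L^{p'}(\Omega_\infty)}\le N^*\|\Phi\|_{L^{p'}(\Omega_\infty)} .
\end{equation}
Since $\partial\Omega\in C^1$ and the traces vanish, $u\in L^p(\R,W^{1,p}_0(\Omega))$ and $v\in L^{p'}(\R,W^{1,p'}_0(\Omega))$.

\smallskip\noindent
\textbf{Step 2: Existence.} Extend $F\in L^p(\Omega_T)^n$ by zero, and approximate it by fields in $C_0^\infty(\Omega\times(0,T))^n$. By \eqref{both}, the corresponding solutions converge in $L^p(\R,W^{1,p}_0(\Omega))$ to a function $u$ that vanishes for $t<0$. By Corollary \ref{mult} we may pass to the limit in the equation, so
\[
\beta u_t=\dv(\bA\nabla u+F)\quad\text{in }\Omega_\infty .
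\]
This gives the weak formulation. Together with \eqref{both} and the Poincar\'e inequality, it also gives \eqref{main-est}.

To see that $u\in\W^{1,p}_*(\Omega_T,\beta)$, mollify $u$ in time with a kernel supported in $(\sigma,2\sigma)$. The resulting functions $u_\sigma\in C^\infty(\R,W^{1,p}_0(\Omega))$ vanish for $t<\sigma$, and $u_\sigma\to u$ in $\W^{1,p}(\Omega_T,\beta)$ as $\sigma\to0$. For fixed $\sigma$, choose $\psi_j\in C_0^\infty(\Omega\times(0,T))$ converging to $\partial_tu_\sigma$ in $L^p((0,T),W^{1,p}_0(\Omega))$. The functions $\int_0^t\psi_j\,d\tau$ belong to $\mathcal D_*$, and by Corollary \ref{mult} they converge to $u_\sigma$ in $\W^{1,p}(\Omega_T,\beta)$.

\smallskip\noindent
\textbf{Step 3: Uniqueness.} Let $u\in\W^{1,p}_*(\Omega_T,\beta)$ be a weak solution with $F=0$. Take $\Phi\in C_0^\infty(\Omega\times(0,T))^n$, and let $v$ be as in Step 1. Both $v$ and $\Phi$ vanish near $t=T$. Therefore every $\varphi\in\mathcal D_*$ is an admissible test function in the equation for $v$:
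\[
\int_0^T\wei{\beta\varphi_t-\dv(\bA\nabla\varphi),v}\,dt=-\int_{\Omega_T}\Phi\cdot\nabla\varphi .
\]
Since $v\in L^{p'}(\R,W^{1,p'}_0(\Omega))$, both sides are continuous in the norm of $\W^{1,p}(\Omega_T,\beta)$. Letting $\varphi\to u$, we get $\int_{\Omega_T}\Phi\cdot\nabla u=0$. As $\Phi$ is arbitrary, $\nabla u=0$, and so $u=0$.
\end{proof}

\end{document}
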